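\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Acyclic colourings and large girth]{Cycles with few colours: \\ the acyclic chromatic number of graphs of large girth and of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the number of colours needed to colour acyclically the graphs of maximum degree $\Delta$ and large girth. If such a graph has no cycle of length $4$ or $6$, its acyclic chromatic number is at most $\Delta+O(\Delta^{12/13})$. Conversely, there exist $\Delta$-regular graphs of arbitrarily large girth which require $(1-o(1))\Delta$ colours. For girth at least $7$, the leading constant was known to lie between $1/2$ and $1.764$.

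It follows that the acyclic chromatic number of the random $d$-regular graph is $(1+o(1))d$. We also prove that its $r$-acyclic chromatic index is $(1+o(1))rd$ as $r$ and $d$ go to infinity, so that the upper bound of Gerke, Greenhill and Wormald is asymptotically sharp. In both problems, the answer is given by the critical point of a branching process.
\end{abstract}

\maketitle

\section{Introduction}

Acyclic colourings were defined by B. Gr\"unbaum in 1973, in \cite{Gru}: they are the proper colourings of the vertices of a graph in which any two colour classes induce a forest. P. Erd\H{o}s asked how many colours they require when the maximum degree is $\Delta$. N. Alon, C. McDiarmid and B. Reed proved in \cite{AMR} that $O(\Delta^{4/3})$ colours are enough and that this exponent cannot be lowered. They also showed that $O(\Delta)$ colours are enough for graphs without $4$-cycles. This is the right order of magnitude for every girth: by counting the edges of the two-coloured forests, one sees that a $\Delta$-regular graph needs more than $\Delta/2$ colours.

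The problem which remains is to find the constant. To our knowledge, the best upper bounds are those of Q. Chuet, J. Cohen and F. Pirot in \cite{CCP}. They obtained $(2+o(1))\Delta$ when one even cycle of length at least $6$ is forbidden, and a constant $1.763\ldots$ for graphs of girth at least $7$. We do not know of any earlier lower bound with a constant larger than $1/2$ for graphs of large girth.

For colourings of the edges, the corresponding constant is $1$. The lower bound is obvious there, since the edges at a vertex have different colours. The upper bound was proved by N. Alon, B. Sudakov and A. Zaks in \cite{ASZ} when the girth grows with $\Delta$, and by X. S. Cai, G. Perarnau, B. Reed and A. B. Watts in \cite{CPRW}, up to $\eps\Delta$, when the girth exceeds a constant depending only on $\eps$. Random regular graphs were treated in \cite{NW}. A gap appears again if one asks that every cycle $C$ receive at least $\min(|C|,r)$ colours. S. Gerke, C. Greenhill and N. Wormald proved in \cite{GGW} that $(r-2)d$ colours suffice for the random $d$-regular graph when $r\geq 4$, whereas counting edges only gives the lower bound $(r-1)d/2$.

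In this article, we prove that the constant for vertex colourings is $1$ for every girth at least $7$, and that the bound of \cite{GGW} is asymptotically sharp when $r$ and $d$ are large. The value $1$ is easy to guess. In a random colouring with $D$ colours, a two-coloured component looks like a branching process with mean $\Delta/D$, which is critical when $D=\Delta$. One has to show that a well chosen colouring cannot do better on a random graph, and that this threshold can be reached on every graph by a colouring which is proper.

For the lower bounds, we use the generating function of trees, as P. Erd\H{o}s and A. R\'enyi did in their study of the phase transition of random graphs \cite{ER}. For the upper bound, we colour the graph in rounds, as in the semi-random method \cite{MR}. Each colour is offered to the local minima of independent random labels, a classical way to produce an independent set \cite{AS,Luby}. The main point is an estimate on the whole procedure: prescribing the colours of a small set of vertices costs a factor $(1-\eps)/\Delta$ for each vertex, although only $(1+5\eps)\Delta$ colours are used. Thanks to it, we do not have to follow the partially two-coloured cycles from one round to the next, as is done for edges in \cite{CPRW}.

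\subsection{Layout}
Section \ref{sec:vertex} deals with colourings of the vertices. The classical results that we use are stated in Section \ref{sec:remind}, and our theorems in Section \ref{sec:theorems}. The estimate on random forests and the colouring procedure are the subject of Section \ref{sec:prelim}, and the theorems are proved in Section \ref{sec:proofs}.

In Section \ref{sec:edge}, we prove a lower bound on the $r$-acyclic chromatic index of spectral expanders and we apply it to random regular graphs.

\section{Acyclic colourings of graphs of large girth}
\label{sec:vertex}

\subsection{A short reminder}
\label{sec:remind}

All graphs are finite and simple, and $N(v)$ is the set of neighbours of a vertex $v$. Given a proper colouring of some of the vertices, a path or a cycle is {\em two-coloured} if all its vertices are coloured and two colours alternate along it. The {\em acyclic chromatic number} $\chi_a(G)$ is the least number of colours in a proper colouring of all the vertices of $G$ with no two-coloured cycle.

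We will use the Lov\'asz local lemma (\cite{EL}, Lemma 5.1.1 of \cite{AS}). Let us consider independent random variables and a finite family of events, each determined by a specified non-empty set of these variables. We denote by $|A|$ the size of the set attached to $A$, and we write $B\sim A$ if the sets attached to $A$ and $B$ meet. In particular $A\sim A$. The lemma asserts that, if there exist reals $x_A\in[0,1)$ such that $\PP(A)\leq x_A\prod_{B\sim A,\,B\neq A}(1-x_B)$ for any $A$, then with positive probability none of the events occurs.

\begin{lemma}
\label{lem:LLL}
With positive probability none of the events occurs, as soon as one of the following conditions holds:
\begin{enumerate}
\item for any event $A$, $\sum_{B\sim A}\PP(B)\leq \frac14$,
\item for any variable, the sum of $2^{|A|}\PP(A)$ over the events $A$ to which it is attached is at most $\frac12$.
\end{enumerate}
\end{lemma}

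\begin{proof}
Take $x_A=2\PP(A)$ in the first case and $x_A=2^{|A|}\PP(A)$ in the second one, and use the inequality $\prod(1-x_B)\geq 1-\sum x_B$. In the second case, it is applied once for each variable of $A$.
\end{proof}

By Cayley's formula, the exponential generating function of labelled trees is:
\begin{align*}
\mathsf{U}(y)=\sum_{s\geq 1}\frac{s^{s-2}}{s!}\,y^{s}.
\end{align*}
This series converges for $0\leq y\leq 1/e$, and it satisfies the following identity (see \cite{ER}):
\begin{align}
\label{eq:tree}
\forall u\in[0,1],\qquad \mathsf{U}\left(ue^{-u}\right)=u-\frac{u^2}{2}.
\end{align}

We denote by $G_{n,d}$ a uniform $d$-regular graph on $\{1,\dots,n\}$. The degree $d\geq 3$ is fixed and $n$ goes to infinity, with $dn$ even. An event holds {\em with high probability} if its probability goes to $1$. The first two assertions below can be found in Section 2 of \cite{Wor}. The last one is J. Friedman's theorem \cite{Fri,Bor}.

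\begin{theorem}
\label{th:regular}
Let $d\geq 3$ and $g\geq 3$ be fixed.
\begin{enumerate}
\item The number of $d$-regular graphs on $\{1,\dots,n\}$ is $e^{O(1)}(dn/e)^{dn/2}(d!)^{-n}$.
\item The probability that $G_{n,d}$ has girth at least $g$ has a positive limit. With high probability, $G_{n,d}$ has at most $\log n$ cycles of length at most $g$, and any two of them are at distance at least $3$.
\item With high probability, all the eigenvalues of the adjacency matrix of $G_{n,d}$, except the largest one, have absolute value at most $2\sqrt{d-1}+1$.
\end{enumerate}
\end{theorem}

\subsection{General theorems}
\label{sec:theorems}

Let us state the results about vertex colourings. They are proved in Section \ref{sec:proofs}. The upper bound only requires the absence of two even cycles.

\begin{theorem}
\label{th:upper}
Let $\Delta$ be large enough. Any graph $G$ with maximum degree at most $\Delta$ and with no cycle of length $4$ or $6$ satisfies:
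\begin{align*}
\chi_a(G)\leq \Delta+7\Delta^{12/13}.
\end{align*}
\end{theorem}

The lower bound is provided by random regular graphs.

\begin{theorem}
\label{th:random}
Let $d$ be a large enough fixed integer. With high probability:
\begin{align*}
d-10\,d^{4/5}(\log d)^{1/5}\leq \chi_a(G_{n,d})\leq d+7d^{12/13}+1.
\end{align*}
\end{theorem}

\begin{definition}
We denote by $a(\Delta,g)$ the largest acyclic chromatic number of a graph with maximum degree at most $\Delta$ and girth at least $g$.
\end{definition}

\begin{corollary}
\label{cor:main}
For any large enough $\Delta$ and any $g\geq 7$:
\begin{align*}
\Delta-10\,\Delta^{4/5}(\log \Delta)^{1/5}\leq a(\Delta,g)\leq \Delta+7\Delta^{12/13}.
\end{align*}
In particular, $a(\Delta,g)/\Delta$ converges to $1$ as $\Delta$ goes to infinity, uniformly in $g\geq 7$.
\end{corollary}

\subsection{Preliminary results}
\label{sec:prelim}

\subsubsection{Forests in a supercritical random graph}

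\begin{lemma}
\label{lem:forest}
Let $c>1$. Let us keep each edge of the complete bipartite graph $K_{b,b}$ independently with probability $p$, where $b\to\infty$ and $pb\to c$. The probability that the resulting graph is a forest is at most $\exp\left(-\psi(c)b+o(b)\right)$, where:
\begin{align*}
\psi(c)=c-\frac1c-2\log c.
\end{align*}
Besides, $\psi(1+x)\geq x^3/12$ for any $x\in[0,1]$.
\end{lemma}

\begin{proof}
Let $z=p/(1-p)$, and let $f_{i,j}$ be the sum of $z^{e(F)}$ over the spanning forests $F$ of $K_{i,j}$, where $e(F)$ is the number of edges. The probability that we want to bound is $(1-p)^{b^2}f_{b,b}$.

A tree on $s$ vertices has $s-1$ edges, and there are exactly two ways to distribute its vertices between the two sides. By the exponential formula:
\begin{align*}
\sum_{i,j\geq 0}f_{i,j}\frac{y^{i+j}}{i!\,j!}=\exp\left(\frac2z\,\mathsf{U}(zy)\right).
\end{align*}
Let us take $y=1/(ez)$. Since $\mathsf{U}(1/e)=1/2$ by Equation (\ref{eq:tree}), and since all the terms are non-negative:
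\begin{align*}
f_{b,b}\leq (b!)^2(ez)^{2b}e^{1/z}=\exp\left(2b\log c+\frac bc+o(b)\right).
\end{align*}
As $(1-p)^{b^2}=e^{-cb+o(b)}$, the first assertion follows. For the second one, we have $\psi(1)=0$ and $\psi'(c)=(1-1/c)^2\geq (c-1)^2/4$ on $[1,2]$.
\end{proof}

\subsubsection{Cycles through a vertex}

\begin{lemma}
\label{lem:cycles}
Let $G$ be a graph with no cycle of length $4$ or $6$. Two distinct vertices have at most one common neighbour and are joined by at most three paths of length $3$. Thus, if the maximum degree is at most $\Delta$, each vertex lies on at most $3\Delta^{l-3}$ cycles of length $l$, for any $l\geq 4$.
\end{lemma}

\begin{proof}
Two common neighbours would give a $4$-cycle. Hence a path $u\,a\,b\,v$ with given endpoints is determined by $a$, and also by $b$. Let us fix such a path. Any other path $u\,a'\,b'\,v$ shares an inner vertex with it, since there is no $6$-cycle. So $a'=b$ or $b'=a$, which leaves at most two possibilities. To obtain a cycle of length $l$ through a vertex, one chooses its first $l-3$ edges and then a path of length $3$ which closes it.
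\end{proof}

\subsubsection{The colouring procedure}
\label{sec:procedure}

Let $G$ satisfy the assumptions of Theorem \ref{th:upper}. All the inequalities below are understood for $\Delta$ larger than an absolute constant. We set:
\begin{align*}
\eps=\frac{1}{\lfloor \Delta^{1/13}\rfloor},\qquad m=\eps^{-2},\qquad L=\eps^{-3},\qquad M=mL=\eps^{-5},\qquad T=\left\lceil \frac4\eps\log\frac1\eps\right\rceil,
\end{align*}
and, for any $t\in\{0,\dots,T\}$:
\begin{align*}
\rho_t=e^{-\eps t},\qquad n_t=\lceil (1+3\eps)\rho_t\Delta\rceil,\qquad s_t=\lceil \eps n_t\rceil.
\end{align*}
We have $T\leq m$ and $\eps^4/2\leq\rho_T\leq\eps^4$. Since $\Delta\geq\eps^{-13}$, setting $\delta=2\eps^4$, we get:
\begin{align}
\label{eq:delta}
\forall t\leq T,\qquad M\leq\delta n_t.
\end{align}
For each $t<T$, we take a palette of $s_t$ colours, the palettes being disjoint. The total number of colours is:
\begin{align}
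\label{eq:D}
D=\sum_{t<T}s_t\leq\frac{\eps}{1-e^{-\eps}}(1+3\eps)\Delta+2T\leq(1+5\eps)\Delta.
\end{align}

For any vertex $v$ and any colour $\beta$ of the palette $t$, we draw a {\em $\beta$-label} of $v$ and a list of $n_t$ {\em spare $\beta$-labels} of $v$. All the labels are independent and uniform on $[0,1]$.

\begin{definition}
\label{def:procedure}
Let $V_0$ be the set of all the vertices of $G$. For $t=0,\dots,T-1$, the round $t$ is as follows.
\begin{enumerate}
\item A vertex $v\in V_t$ is {\em discarded} if it has at least $n_t$ neighbours in $V_t$. Otherwise it {\em plays}.
\item Let $v$ be a vertex which plays and let $\beta$ be in the palette $t$. The {\em $\beta$-contest} of $v$ consists of the $\beta$-labels of $v$ and of its neighbours in $V_t$, completed by the first spare $\beta$-labels of $v$ so that it contains exactly $n_t$ labels. We say that $v$ {\em wins} $\beta$ if its own label is the smallest one in this contest.
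\item A vertex which wins at least one colour receives the first colour that it wins, for a fixed order on the palette. The set $V_{t+1}$ consists of the vertices which play and win no colour.
\end{enumerate}
\end{definition}

Two adjacent vertices cannot win the same colour, so we obtain a proper partial colouring. The uncoloured vertices are those of $V_T$ and the discarded ones. By induction on the rounds, everything that happens to $v$ is determined by the labels of the vertices at distance at most $T$ from $v$.

\begin{proposition}
\label{prop:product}
Let $S$ be a set of at most $M$ vertices.
\begin{enumerate}
\item For any $t\leq T$, $\PP(S\subset V_t)\leq\left((1+\eps)\rho_t\right)^{|S|}$.
\item For any colours $(\beta_v)_{v\in S}$, the probability that each $v\in S$ receives $\beta_v$ is at most $\left(\frac{1-\eps}{\Delta}\right)^{|S|}$.
\end{enumerate}
\end{proposition}

\begin{proof}
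Let us first study the round $t$, conditionally on the previous rounds. The set $V_t$, the vertices which play and the composition of the contests are then known. The labels of this round are still independent and uniform. Let $\beta$ be in the palette $t$.

Let $W$ be a set of at most $M$ vertices which play. We claim that:
\begin{align}
\label{eq:win}
\PP(\text{every vertex of }W\text{ wins }\beta)\leq\left((1-\delta)n_t\right)^{-|W|}.
\end{align}
This probability is zero if $W$ contains an edge. Otherwise, by Lemma \ref{lem:cycles}, the contests of two vertices of $W$ share at most one label. So the contest of $v\in W$ contains at least $n_t-M\geq(1-\delta)n_t$ labels which belong to the contest of no other vertex of $W$, and the label of $v$ is one of them. In order to win, $v$ must have the smallest of these labels. These events are independent for the various $v\in W$, which proves Equation (\ref{eq:win}).

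Let $R$ be a set of at most $M$ vertices which play. Each of them wins $\beta$ with probability exactly $1/n_t$. Using Bonferroni's inequality, Equation (\ref{eq:win}) for pairs and Equation (\ref{eq:delta}):
\begin{align}
\label{eq:lose}
\PP(\text{no vertex of }R\text{ wins }\beta)\leq 1-\frac{|R|}{n_t}+\frac{|R|^2}{2(1-\delta)^2n_t^2}\leq\exp\left(-(1-\delta)\frac{|R|}{n_t}\right).
\end{align}

We can now prove both assertions at once. For $v\in S$, let $t(v)$ be the prescribed time in the first case, and the index of the palette of $\beta_v$ in the second case. Let $R_t=\{v\in S:\ t(v)>t\}$. Let $W_\beta$ be empty in the first case and equal to $\{v\in S:\ \beta_v=\beta\}$ in the second case. On the event under study, for each round $t$ and each $\beta$ in its palette, the vertices of $R_t\cup W_\beta$ play, those of $W_\beta$ win $\beta$ and those of $R_t$ do not.

Given the previous rounds, the colours of the round $t$ are independent. We apply Equation (\ref{eq:win}) to those for which $W_\beta$ is not empty, and Equation (\ref{eq:lose}) to the others, whose number is at least $s_t-M\geq(\eps-\delta)n_t$. The conditional probability that the round $t$ goes as required is thus at most:
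\begin{align*}
e^{-(\eps-2\delta)|R_t|}\prod_{\beta\text{ in the palette }t}\left((1-\delta)n_t\right)^{-|W_\beta|}.
\end{align*}
Let us multiply these bounds over $t$. A vertex $v$ belongs to exactly $t(v)$ of the sets $R_t$. Its contribution is at most $e^{2\delta T}\rho_{t(v)}$ in the first case, and at most $e^{2\delta T}\rho_{t(v)}/\left((1-\delta)n_{t(v)}\right)$ in the second case. Since $\delta T\leq2\eps^2$, we have $e^{2\delta T}/(1-\delta)\leq1+\eps$. This gives the first assertion, and the second one follows from:
\begin{align*}
\frac{(1+\eps)\rho_t}{n_t}\leq\frac{1+\eps}{(1+3\eps)\Delta}\leq\frac{1-\eps}{\Delta}.
\end{align*}
\end{proof}

\subsubsection{An acyclic colouring of almost all the vertices}

We keep the notations of Section \ref{sec:procedure}. The range of dependence of the procedure is too large for us to forbid each short two-coloured cycle with the local lemma. Instead, we forbid large families of disjoint short two-coloured cycles near a vertex, and we erase the cycles which remain.

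\begin{proposition}
\label{prop:partial}
There exists a proper partial colouring of $G$ with $D$ colours such that:
\begin{enumerate}
\item no cycle is two-coloured,
\item each vertex has at most $m$ neighbours of any given colour,
\item each vertex has at most $2\eps^4\Delta$ uncoloured neighbours.
\end{enumerate}
\end{proposition}

\begin{proof}
Let us run the procedure of Definition \ref{def:procedure}. We consider four kinds of bad events, each one with a set of {\em sites}. For a given vertex $u$, we bound the total probability of the events of each kind which have $u$ as a site.

\smallskip
{\em Large degrees.} For a vertex $v$ and $t\leq T$, the event is that $X=|N(v)\cap V_t|$ is at least $n_t$. Its only site is $v$. By Equation (\ref{eq:delta}), $n_t-M\geq(1+2\eps)\rho_t\Delta$. Using the first assertion of Proposition \ref{prop:product}:
\begin{align*}
\PP(X\geq n_t)\leq\frac{\EE\binom XM}{\binom{n_t}{M}}\leq\left(\frac{(1+\eps)\rho_t\Delta}{n_t-M}\right)^{M}\leq\left(\frac{1+\eps}{1+2\eps}\right)^M\leq e^{-\eps M/2}.
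\end{align*}
The total at $u$ is at most $(T+1)e^{-m}$.

\smallskip
{\em Repeated colours.} For a vertex $v$, the event is that $m$ neighbours of $v$ receive the same colour. Its only site is $v$. By the second assertion of Proposition \ref{prop:product}, its probability is at most $D\binom{\Delta}{m}\Delta^{-m}\leq D/m!\leq De^{-m}$.

\smallskip
{\em Long paths.} For a path with $L$ vertices, the event is that it is two-coloured. Its sites are the vertices of the path. At most $L\Delta^{L-1}$ such paths contain $u$, so the total at $u$ is at most:
\begin{align*}
L\Delta^{L-1}D^2\left(\frac{1-\eps}{\Delta}\right)^{L}\leq LD^2e^{-m}.
\end{align*}

\smallskip
{\em Many short cycles.} Let $v$ be a vertex and let $\{C_1,\dots,C_m\}$ be a family of vertex-disjoint even cycles, each of length at most $L$ and each meeting $N(v)$. The event is that all these cycles are two-coloured. Its sites are $v$ and the vertices of the cycles. Let us set $\omega(C)=D^2\left((1-\eps)/\Delta\right)^{|C|}$. The cycles have at most $M$ vertices altogether, so the probability of the event is at most $\prod_i\omega(C_i)$. By Lemma \ref{lem:cycles} and Equation (\ref{eq:D}), for any vertex $w$:
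\begin{align*}
\sum_{C\ni w,\ C\text{ even}}\omega(C)\leq\frac{3D^2}{\Delta^3}\sum_{l\geq0}(1-\eps)^l\leq\frac{4}{\eps\Delta}.
\end{align*}
Thus the even cycles which meet a given set $N(v)$ have total weight at most $4/\eps$. The events for which $v=u$ contribute at most $(4/\eps)^m/m!$. For the events such that $u$ lies on one of the cycles, we first choose this cycle, then $v$ among the at most $L\Delta$ neighbours of its vertices, and then the other cycles. They contribute at most:
\begin{align*}
\frac{4}{\eps\Delta}\,L\Delta\,\frac{(4/\eps)^{m-1}}{(m-1)!}=M\frac{(4/\eps)^m}{m!}.
\end{align*}
Since $(4/\eps)^m/m!\leq(4e\eps)^m\leq e^{-m}$, the total at $u$ is at most $(M+1)e^{-m}$.

\smallskip
Altogether, the bad events which have $u$ as a site have total probability at most $\Delta^3e^{-m}$. Each event has at most $M+1$ sites and is determined by the labels of the vertices at distance at most $T+1$ from its sites. A ball of radius $2T+2$ has at most $\Delta^{2T+3}$ vertices. Hence, for any bad event $A$:
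\begin{align*}
\sum_{B\sim A}\PP(B)\leq(M+1)\Delta^{2T+6}e^{-m}\leq\frac14,
\end{align*}
because $T\log\Delta=O\left(\eps^{-1}\log^2\Delta\right)=o(m)$. By Lemma \ref{lem:LLL}, we can fix an outcome in which no bad event occurs.

In this outcome, no vertex is discarded, each vertex has fewer than $n_T$ uncoloured neighbours, and every two-coloured cycle has fewer than $L$ vertices. Let us choose a maximal family of vertex-disjoint two-coloured cycles and erase the colours of all their vertices. By maximality, no two-coloured cycle remains. Each set $N(v)$ meets fewer than $m$ cycles of the family, so $v$ has now at most $n_T+mL\leq2\eps^4\Delta$ uncoloured neighbours. The second property is preserved when colours are erased.
\end{proof}

\subsection{Proofs of the theorems of Section \ref{sec:theorems}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let us consider the partial colouring given by Proposition \ref{prop:partial}. We call its colours {\em old}, we denote by $W$ the set of uncoloured vertices and we set $\Delta'=2\eps^4\Delta$. We give to the vertices of $W$ independent uniform colours in a set of $K=\lceil\eps\Delta\rceil$ {\em new} colours. Let us remark that:
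\begin{align*}
\frac{\Delta'}{K}\leq2\eps^3,\qquad\frac{m\Delta'}{K}\leq2\eps,\qquad\frac{\Delta}{K}\leq\frac1\eps.
\end{align*}
Any even cycle of $G$ has length $2j$ with $j\geq4$. The colouring is proper and acyclic unless one of the following events occurs. For each kind, we bound the sum of $2^{|A|}\PP(A)$ over the events $A$ which involve a given vertex $u\in W$.

\begin{enumerate}
\item The two ends of an edge of $G[W]$ have the same colour. The sum is at most $4\Delta'/K\leq8\eps^3$.

\item On a cycle of length $2j$ of $G[W]$, the vertices in even positions have the same colour, and so do those in odd positions. By Lemma \ref{lem:cycles} applied to $G[W]$, the sum is at most:
\begin{align*}
\sum_{j\geq4}3(\Delta')^{2j-3}\,4^j\,K^{2-2j}\leq\frac{24}{K}\sum_{j\geq4}(4\eps^3)^{2j-3}=O(\eps).
\end{align*}

\item On a cycle $u_1w_1\cdots u_jw_j$, where the $w_i$ have the same old colour and the $u_i$ are in $W$, all the $u_i$ receive the same colour. Let us count these cycles with $u_1=u$. There are at most $\Delta$ choices for $w_1$, which fixes the old colour. There are at most $\Delta'm$ choices for each pair $(u_i,w_i)$ with $2\leq i\leq j-1$. There are at most three choices for the path $w_{j-1}u_jw_ju_1$. The sum is at most:
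\begin{align*}
\sum_{j\geq4}3\Delta(\Delta'm)^{j-2}\,2^j\,K^{1-j}\leq\frac{12}{\eps}\sum_{j\geq4}(4\eps)^{j-2}=O(\eps).
\end{align*}
\end{enumerate}

For large $\Delta$, the total is at most $1/2$. By Lemma \ref{lem:LLL} and Equation (\ref{eq:D}):
\begin{align*}
\chi_a(G)\leq D+K\leq(1+6\eps)\Delta+1\leq\Delta+7\Delta^{12/13}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
Let us begin with the upper bound. We choose one vertex on each cycle of length $4$ or $6$ of $G_{n,d}$. By Theorem \ref{th:regular}, with high probability these vertices are at mutual distance at least $3$. We colour the rest of the graph using Theorem \ref{th:upper}, and we give one additional colour to all the chosen vertices. This colouring is proper. It is acyclic, since a two-coloured cycle using the additional colour would contain two chosen vertices at distance at most $2$.

For the lower bound, let $x=5\left(\log d/d\right)^{1/5}$. We suppose that $d$ is large enough so that $x\leq1/2$ and $xd\geq8$. We first work with the binomial random graph $H$ on $\{1,\dots,n\}$, in which each edge is present independently with probability $p=d/n$.

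Let us fix a partition of $\{1,\dots,n\}$ into at most $(1-2x)d$ classes, and let $b=\lceil(1+x)n/d\rceil$. The classes with fewer than $b$ elements contain at most $(1-2x)(1+x)n\leq(1-x)n$ vertices. So the other classes contain at least $xn$ vertices. A class of size $y\geq b$ contains at least $y/(2b)$ disjoint blocks of size $b$. For large $n$ we have $b\leq2n/d$, and we obtain $h\geq xd/4$ disjoint blocks of size $b$, each included in a class.

If the partition is an acyclic colouring of $H$, the edges between any two blocks form a forest. These $\binom h2\geq x^2d^2/64$ bipartite graphs are independent. Since $pb$ converges to $1+x$, Lemma \ref{lem:forest} shows that, for large $n$, each of them is a forest with probability at most $\exp(-x^3b/13)$, and $b\geq n/d$. There are at most $d^n$ partitions, thus:
\begin{align}
\label{eq:binomial}
\PP\left(\chi_a(H)\leq(1-2x)d\right)\leq d^n\exp\left(-\frac{x^5dn}{832}\right)\leq d^{-2n},
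\end{align}
where we used $x^5d=3125\log d$.

Conditionally on being $d$-regular, $H$ has the law of $G_{n,d}$. By the first assertion of Theorem \ref{th:regular}, the probability of this conditioning is:
\begin{align*}
e^{O(1)}\frac{(dn/e)^{dn/2}}{(d!)^n}\,p^{dn/2}(1-p)^{\binom n2-\frac{dn}{2}}=e^{O(1)}\left(\frac{d^de^{-d}}{d!}\right)^n\geq\left(3\sqrt d\right)^{-n}
\end{align*}
for large $n$, since $d!\leq e\sqrt d\,(d/e)^d$. Together with Equation (\ref{eq:binomial}), this gives:
\begin{align*}
\PP\left(\chi_a(G_{n,d})\leq(1-2x)d\right)\leq\left(3d^{-3/2}\right)^n,
\end{align*}
which goes to zero. As $2xd=10\,d^{4/5}(\log d)^{1/5}$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The upper bound is a special case of Theorem \ref{th:upper}. Let us fix $\Delta$ and $g$. By Theorem \ref{th:regular}, the probability that $G_{n,\Delta}$ has girth at least $g$ has a positive limit, whereas the lower bound of Theorem \ref{th:random} holds with high probability. For large $n$, some graph has both properties.
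\end{proof}

\begin{remark}
We do not determine the constant when only the $4$-cycles are forbidden. In that case, the number of cycles of length $l$ through a vertex can be of order $\Delta^{l-2}$, and the estimate on short cycles in the proof of Proposition \ref{prop:partial} fails.
\end{remark}

\section{The $r$-acyclic chromatic index of random regular graphs}
\label{sec:edge}

\begin{definition}
Let $r\geq3$. A proper colouring of the edges of $G$ is {\em $r$-acyclic} if every cycle $C$ receives at least $\min(|C|,r)$ colours. The least number of colours in such a colouring is denoted by $a'_r(G)$.
\end{definition}

Let us recall the main result of \cite{GGW}.

\begin{theorem}[Gerke, Greenhill and Wormald]
\label{th:GGW}
For any fixed $r\geq4$ and $d\geq3$, with high probability $a'_r(G_{n,d})\leq(r-2)d$.
\end{theorem}

Edge colourings are much more numerous than vertex colourings, so we replace the union bound of Section \ref{sec:proofs} by a deterministic argument. Given a colouring, we keep each colour at random and we count the small trees among the components that we obtain.

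\begin{theorem}
\label{th:expander}
For any $\eta\in(0,1)$, there exists $\gamma>0$ with the following property. Let $r$ and $d$ be at least $1/\gamma$, and let $G$ be a $d$-regular graph on $n$ vertices such that:
\begin{enumerate}
\item all the eigenvalues of its adjacency matrix, except the largest one, have absolute value at most $\gamma d$,
\item it has at most $\gamma n$ cycles of length less than $r$.
\end{enumerate}
Then $a'_r(G)>(1-\eta)rd$.
\end{theorem}

Using Theorems \ref{th:regular} and \ref{th:GGW}, we get the following corollary.

\begin{corollary}
\label{cor:edge}
For any $\eta>0$ and any large enough fixed integers $r$ and $d$, with high probability:
\begin{align*}
(1-\eta)rd\leq a'_r(G_{n,d})\leq(r-2)d.
\end{align*}
\end{corollary}

From now on, $G$, $r$ and $d$ satisfy the assumptions of Theorem \ref{th:expander} for some $\gamma\leq1/3$, and we fix an $r$-acyclic colouring of $G$. For a set $I$ of colours, let $G_I$ be the spanning subgraph formed by the edges with a colour in $I$. We denote by $e(I)$ its number of edges and by $\kappa(I)$ its number of components. If $|I|\leq r-1$, all the cycles of $G_I$ have length less than $r$, so $G_I$ becomes a forest once we delete at most $\gamma n$ edges. Thus:
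\begin{align}
\label{eq:cyclomatic}
|I|\leq r-1\quad\Longrightarrow\quad e(I)-n+\kappa(I)\leq\gamma n.
\end{align}

\begin{definition}
A tree contained in $G$ is {\em clean} if, for any edge $f$ of the tree and any vertex $w$ of the tree which is not an end of $f$, no edge of $G$ at $w$ has the colour of $f$.
\end{definition}

\begin{lemma}
\label{lem:clean}
For any $s\geq1$, the number of clean trees with $s$ vertices is at least:
\begin{align*}
\left(1-11\gamma s^2\right)\frac{s^{s-2}}{s!}\,nd^{s-1}.
\end{align*}
\end{lemma}

\begin{proof}
Let $A_i$ be the set of the ends of the edges of colour $i$, and let $p_i=|A_i|/n$. The colouring being proper, $\sum_ip_i=d$. By Equation (\ref{eq:cyclomatic}), any $r-1$ of the numbers $p_i$ have a sum at most $2(1+\gamma)\leq3$. Apart from the $r-1$ largest ones, they are therefore at most $3/(r-1)$, and:
\begin{align*}
\frac1d\sum_ip_i^2\leq\frac3d+\frac{3}{r-1}\leq9\gamma.
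\end{align*}

Let $\theta$ be a tree on $\{1,\dots,s\}$ and let $\phi$ be uniform among the $nd^{s-1}$ homomorphisms from $\theta$ to $G$. Along any path of $\theta$, the images form a stationary simple random walk, whose transition matrix we denote by $P$. Two given vertices of $\theta$ have the same image with probability at most $1/d\leq\gamma$.

Let $uv$ be an edge of $\theta$ and let $w$ be another vertex of $\theta$, at distance $j\geq1$ from $v$ and $j+1$ from $u$. Let $i$ be the colour of $\phi(u)\phi(v)$. The pair $(\phi(v),i)$ is uniform among the $nd$ pairs $(y,i)$ such that $y\in A_i$. Given this pair, $\phi(w)$ is obtained from $\phi(v)$ by $j$ steps of the walk. Using the assumption on the spectrum, the probability that $\phi(w)\in A_i$ is:
\begin{align*}
\frac{1}{nd}\sum_i\left\langle\mathbf 1_{A_i},P^j\mathbf 1_{A_i}\right\rangle\leq\frac1d\sum_i\left(p_i^2+\gamma p_i\right)\leq10\gamma.
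\end{align*}
Hence, with probability at least $1-11\gamma s^2$, $\phi$ is injective and its image is clean. There are $s^{s-2}$ trees $\theta$, and each tree with $s$ vertices contained in $G$ is the image of exactly $s!$ pairs $(\theta,\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:expander}]
Let us suppose that the theorem is false for some $\eta$. There is then a sequence of graphs as above, with $\gamma\to0$, each with an $r$-acyclic colouring using at most $(1-\eta)rd$ colours. All the limits are taken along this sequence.

Let $c=1+\eta$ and $q=c/d$. Let $I$ be the random set which contains each colour independently with probability $q$, and let $Z=e(I)-n+\kappa(I)$. The mean of $|I|$ is at most $(1-\eta^2)r$ and its variance is at most $r$. Since $r\to\infty$, Chebyshev's inequality gives $\PP(|I|\geq r-1)\to0$. For a given edge, the probability that its colour is in $I$ and that $|I|\geq r$ is at most $q\,\PP(|I|\geq r-1)$. Using Equation (\ref{eq:cyclomatic}) when $|I|\leq r-1$, and $Z\leq e(I)$ otherwise:
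\begin{align}
\label{eq:small}
\frac{\EE Z}{n}\leq\gamma+\frac c2\,\PP(|I|\geq r-1)\longrightarrow0.
\end{align}

Let us now bound $\EE Z$ from below. The edges of a clean tree with $s$ vertices have $s-1$ distinct colours. As the colouring is proper and the tree is clean, none of these colours appears on another edge of $G$ which meets the tree. There are at most $sd$ such edges, so the tree is a component of $G_I$ with probability at least $q^{s-1}(1-q)^{sd}$. We apply Lemma \ref{lem:clean} for all $s$ up to a fixed bound, and then we let this bound go to infinity:
\begin{align*}
\liminf\frac{\EE\kappa(I)}{n}\geq\sum_{s\geq1}\frac{s^{s-2}}{s!}\,c^{s-1}e^{-cs}=\frac1c\,\mathsf{U}\left(ce^{-c}\right).
\end{align*}
Let $u\in(0,1)$ be such that $ue^{-u}=ce^{-c}$. Since $\log\frac{1+\eta}{1-\eta}>2\eta$, we have $(1-\eta)e^{-(1-\eta)}<ce^{-c}$, and so $u>1-\eta$. Using Equation (\ref{eq:tree}) and $\EE e(I)=cn/2$:
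\begin{align*}
\liminf\frac{\EE Z}{n}\geq\frac c2-1+\frac1c\left(u-\frac{u^2}{2}\right)=\frac{\eta^2-(1-u)^2}{2c}>0.
\end{align*}
This contradicts Equation (\ref{eq:small}).
\end{proof}

\begin{remark}
Corollary \ref{cor:edge} requires both $r$ and $d$ to be large. We have not proved that $a'_r(G_{n,d})$ is $(r-2+o(1))d$ when $r\geq4$ is fixed and $d$ goes to infinity.
\end{remark}

\end{document}
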